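# Coexisting FFLO and BCS pairings of the spin-orbit coupled attractive Hubbard chain in the thermodynamic limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of finite attractive Hubbard chains in a Zeeman field find that spin-orbit coupling (SOC) converts the Fulde-Ferrell-Larkin-Ovchinnikov (FFLO) phase into a Bardeen-Cooper-Schrieffer (BCS) phase in two steps. The intermediate FFLO-BCS phase has three peaks in its pairing momentum distribution. Here we treat the infinite chain analytically. We prove bounds on Bethe-ansatz scaling dimensions that hold for every attraction, filling and partial polarization. Within Luttinger-liquid theory, they imply that weak SOC opens no gap, but produces a singular zero-momentum peak however small it is. The first step is therefore a finite-size effect, with a threshold that vanishes as $L^{-\nu}$, $0<\nu<1/2$, on a chain of length $L$. At weak attraction the second step is a Berezinskii-Kosterlitz-Thouless (BKT) transition, which we locate in closed form for all fillings, fields and SOC strengths. In a finite range of fields, the coexistence survives arbitrarily strong SOC.

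---

A partially polarized attractive Fermi gas in one dimension is a Luttinger liquid with two gapless modes and FFLO pair correlations [7]. Its exponents follow from the Bethe ansatz, and have been evaluated numerically and in limiting cases [8,9]. SOC perpendicular to the field destroys both spin conservation and integrability, and allows pairs to form within each band.

Liang et al. [1] studied this problem with the density-matrix renormalization group at $U=-4t$. By counting the peaks of the pairing momentum distribution, they identified FFLO, FFLO-BCS and BCS phases. Later simulations report the same mixed state [3,4]. Analytical work has concentrated on the gapped and topological phases [2,5] and on repulsive wires [6]. In particular, Chan [2] concluded from bosonization, for SOC equal to the hopping, that any attraction gaps one of the two modes. These works leave open which of the numerical boundaries survive in an infinite chain.

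We obtain the following results.

(I) The two-mode liquid is stable against weak SOC for every attraction and every partially polarized density, including commensurate ones.

(II) The three-peak structure is present at arbitrarily small SOC. The boundary between the FFLO and FFLO-BCS phases of ref. [1] collapses onto zero SOC, with an exponent fixed by the Bethe ansatz.

(III) At weak attraction, the boundary between the FFLO-BCS and BCS phases is one universal curve in the plane of the two spin-polarization angles. Strong SOC does not always produce the BCS phase.

(IV) At half filling, the BCS and FFLO exponents obey a universal relation that identifies the transition at any coupling.

Theorem 1 and Propositions 2 and 3 below are proved from the published dressed-charge equations. Their application to the lattice model is at the level of Luttinger-liquid theory [16], and is not a rigorous construction of the ground state. It uses two standard premises: small irrelevant perturbations only renormalize a fixed point, and an amplitude allowed by all symmetries is nonzero unless parameters are fine-tuned. We verify the second premise explicitly at weak attraction. Result (III) is a one-loop result, asymptotically exact as $U\to0^-$.

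## Results

### Model and Hamiltonian.

The Hamiltonian is

$$
\begin{aligned}
\mathcal H={}&-t\sum_{l,s}(c^\dagger_{ls}c_{l+1,s}+\text{H.c.})-h\sum_l(n_{l\uparrow}-n_{l\downarrow})+U\sum_l(n_{l\uparrow}-\tfrac12)(n_{l\downarrow}-\tfrac12)\\
&+\lambda\sum_l(c^\dagger_{l\uparrow}c_{l+1,\downarrow}-c^\dagger_{l\downarrow}c_{l+1,\uparrow}+\text{H.c.}),
\end{aligned}\tag{1}
$$

with $U<0$, $t,h>0$ and $\lambda\ge0$. A spin rotation about $y$ reverses $h$ and gives the convention of ref. [1]. Particle-hole symmetry lets us take $n=n_\uparrow+n_\downarrow\le1$, and half filling corresponds to chemical potential $\mu=0$. The model is also invariant under the inversion $c_{l\uparrow}\to c_{-l,\uparrow}$, $c_{l\downarrow}\to-c_{-l,\downarrow}$.

With $\Delta_l=c_{l\downarrow}c_{l\uparrow}$, the pairing correlation and its momentum distribution are

$$
P(r)=\langle\Delta_r^\dagger\Delta_0\rangle,\qquad P(k)=\tfrac12\sum_rP(r)e^{ikr}.
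$$

We call a state FFLO-BCS if it has two gapless modes and $P(k)$ has singular maxima at $k=0$ and $k=\pm Q$. In the BCS phase the relative mode of the two bands is gapped.

### Basic physical picture.

Suppose that the free chain has four Fermi points. Let $R_a$ and $L_a$ ($a=1,2$) be the right and left movers, with momenta $\pm p_a$, and let $\theta_a$ be their spin-polarization angles. Up to a phase, the pair operator is (see Methods)

$$
\Delta=\sin\theta_1\,R_1L_1-\sin\theta_2\,R_2L_2+\cos\frac{\theta_1+\theta_2}{2}\left(e^{iQx}R_1L_2+e^{-iQx}R_2L_1\right)+\dots,\tag{2}
$$

where $Q=p_1-p_2$. For weak SOC, $\sin\theta_a\simeq2\lambda\sin p_a/h$.

SOC thus has two distinct effects. The first two terms give $P(r)$ a non-oscillating tail for any $\lambda>0$. If this tail decays more slowly than $r^{-3}$, it controls the shape of $P(k)$ at $k=0$. The product of the same terms in the interaction $U\Delta^\dagger\Delta$ makes pairs tunnel between the bands. This opens a gap only if its scaling dimension falls below 2. We now settle both questions at arbitrary $U$.

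### Scaling dimensions without SOC.

Let $\lambda=0$ and $0<n_\downarrow<n_\uparrow$, and put $k_s=\pi n_s$ and $Q=k_\uparrow-k_\downarrow$. A particle-hole transformation of the up spins gives the repulsive chain, whose conformal spectrum is known [10,11]. In our variables it reads as follows.

A vertex operator that changes the particle numbers by $\delta N_\uparrow,\delta N_\downarrow$ is labelled by two vectors,

$$
N=(N_c,N_s)=(\delta N_\downarrow-\delta N_\uparrow,\ \delta N_\downarrow),\qquad D=(D_c,D_s),
$$

with $D_c\equiv\delta N_\uparrow/2$ and $D_s\equiv N_c/2$ modulo 1. Its conformal spin is $N\cdot D$. Its dimension and momentum are

$$
x=\tfrac14N^{T}GN+D^{T}KD,\qquad p=2D_sk_\downarrow-2D_cQ\pmod{2\pi}.\tag{3}
$$

Here $K=ZZ^T$, $G=K^{-1}$, and $Z$ is the dressed-charge matrix defined in Methods.

**Theorem 1.** *For all $U<0$, $0<n_\downarrow<n_\uparrow$ and $n\le1$:*

*(a) $1<K_{cc}<2$ and $K_{ss}<1$.*

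*(b) $1<G_{cc}<3/2$ and $G_{cc}<G_{ss}\le2$, with $G_{ss}=2$ only at $n=1$.*

*(c) $D^TKD>(1+d)^2/2$ for $D=(d,1)$ with $d\ge0$.*

Combining this with the Cauchy-Schwarz inequality

$$
(N\cdot D)^2\le(N^TGN)(D^TKD)\tag{4}
$$

bounds the four operators of interest.

| Operator | $N$ | $D$ | Dimension |
|---|---|---|---|
| FFLO pair | $(0,-1)$ | $\pm(\frac12,0)$ | $x_Q=\frac14(K_{cc}+G_{ss})\in(\frac12,1)$ |
| Majority-band pair | $(2,0)$ | $0$ | $x_\uparrow=G_{cc}\in(1,\frac32)$ |
| Minority-band pair | $(-2,-2)$ | $0$ | $x_\downarrow\ge1/K_{ss}>1$ |
| Pair tunnelling | $\pm(4,2)$ | $0$ | $x_T\ge4/K_{cc}>2$ |

The bounds on $x_\uparrow$ and $x_T$ are sharp. We have $x_\uparrow\to1$ and $x_T\to2$ as $U\to0$, while $x_\uparrow\to3/2$ at $n=1$ as $U\to-\infty$.

### Pairing correlation in real space.

At commensurate densities, infinitely many further operators carry zero momentum. The next two statements control all of them.

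**Proposition 2.** *Every nontrivial vertex operator with $\delta N_\uparrow+\delta N_\downarrow=0$ and $p=0$ has $x>2$. The only exception is the umklapp operator $N=0$, $D=\pm(1,-2)$ at $n=1$, which has $x=2$.*

**Proposition 3.** *Among vertex operators with $\delta N_\uparrow+\delta N_\downarrow=-2$:*

*(a) only the FFLO pairs have $x<1$;*

*(b) the smallest dimension at $p=0$ is $\min(x_\uparrow,x_\downarrow)$;*

*(c) those with $\delta N_\uparrow=\delta N_\downarrow$ and $p=0$ have $x>3/2$, unless $k_\uparrow=3k_\downarrow$.*

Weak SOC adds to the fixed point all number-conserving, inversion-even operators of zero momentum. Densities shift the Fermi momenta, and marginal bilinears shift $K$ and the velocities. These shifts are $O(\lambda^2)$, because a spin rotation about $z$ reverses $\lambda$. By Proposition 2, all vertex operators are irrelevant, apart from the umklapp at $n=1$.

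That umklapp is part of the SU(2)-invariant current interaction of the $\eta$-pairing symmetry, and is marginally irrelevant at $\lambda=0$. The SOC in Eq. (1) preserves this symmetry [15]. It therefore changes the coupling by $O(\lambda^2)$ along the same separatrix, and the coupling still flows to zero. This establishes (I).

For $\lambda>0$ the intraband pairs enter $\Delta$ with amplitudes of order $\lambda$, as in Eq. (2). By Proposition 3, the leading terms at momenta $\pm Q$ and $0$ are

$$
P(r)\simeq C_Q\frac{\cos Qr}{|r|^{\eta_Q}}+\frac{C_0}{|r|^{\eta_0}},\qquad C_0\propto\lambda^2,\tag{5}
$$

with $\eta_Q=2x_Q+O(\lambda^2)$ and $\eta_0=2\min(x_\uparrow,x_\downarrow)+O(\lambda^2)$. These operators have zero conformal spin, so $C_Q$ and $C_0$ are positive. For sufficiently small $\lambda$, Theorem 1 gives

$$
1<\eta_Q<2<\eta_0<3 .\tag{6}
$$

At $n=1$ the powers carry the usual logarithmic factors, which do not affect the conclusions.

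### Pairing momentum distribution.

The integral $I(\eta)=\int_0^\infty(1-\cos x)\,x^{-\eta}dx$ is finite and positive for $1<\eta<3$. Fourier transformation of Eq. (5) gives

$$
\begin{aligned}
P(k)&=P(Q)-\tfrac12C_QI(\eta_Q)\,|k-Q|^{\eta_Q-1}+\dots&&(k\to Q),\\
P(k)&=P(0)-C_0I(\eta_0)\,|k|^{\eta_0-1}+\tfrac12bk^2+\dots&&(k\to0),
\end{aligned}\tag{7}
$$

where $b$ is the curvature of the regular background. Since $\eta_Q-1<1$, the first singularity dominates any linear background, so there are maxima at $\pm Q$. Since $\eta_0-1<2$, the second dominates $bk^2/2$. Hence

$$
k=0\ \text{is a strict local maximum, and}\quad P''(0)=-\infty,\quad\text{for all small }\lambda>0 .\tag{8}
$$

Ref. [1] defines the boundary between the FFLO and FFLO-BCS phases by $P''(0)=0$. In an infinite chain this boundary lies at $\lambda=0$.

A finite threshold nevertheless appears in simulations. Take $k_\uparrow\ne3k_\downarrow$, so that $b$ is finite at $\lambda=0$ by Proposition 3(c), and let $b>0$, as in the dip seen in ref. [1]. The central peak then has width $k_*\propto\lambda^{2/(3-\eta_0)}$. A finite length cuts off the singularity at $|k|\sim1/L$, so that $P''(0)\simeq b-c\lambda^2L^{3-\eta_0}$ with $c>0$. The apparent threshold is

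$$
\lambda_1(L)\propto L^{-\nu},\qquad\nu=\tfrac32-\min(x_\uparrow,x_\downarrow)\in(0,\tfrac12).\tag{9}
$$

This establishes (II). Between $L=60$ and $L=100$, the two lengths used for the phase diagrams of ref. [1], this power changes by less than 23%. Such a slow drift is easily mistaken for convergence.

### Phase diagram.

We now allow arbitrary $\lambda>0$ and take $U\to0^-$ with the other parameters fixed. Define

$$
\tau^2=t^2+\lambda^2,\qquad W=\sqrt{\tau^2(h^2+4\lambda^2)-\lambda^2\mu^2}.
$$

There are four Fermi points precisely when $W>0$ and $|tW\mp\lambda^2\mu|>h\tau^2$ for both signs. This includes the case in which all four lie in one band. The angles $\theta_a\in(0,\pi)$ and the Fermi velocities are

$$
\cos\theta_{1,2}=\frac{h\tau^2}{tW\mp\lambda^2\mu},\qquad v_a=\frac W\lambda\sin\theta_a .\tag{10}
$$

The second identity eliminates the velocities from the problem. Put $\Sigma=\sin\theta_1+\sin\theta_2$ and $\Pi=\sin\theta_1\sin\theta_2$. The one-loop flow reduces to

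$$
\frac{dX}{d\ell}=-Y^2,\qquad\frac{dY}{d\ell}=-XY,\tag{11}
$$

with initial values

$$
X=\gamma\,\frac{(\cos\theta_1+\cos\theta_2)^2-4\Pi}{\Sigma},\qquad
Y=\gamma\,\frac{\sqrt{2\Pi(\Sigma^2+4\Pi)}}{\Sigma},\qquad\gamma=\frac{|U|\lambda}{2\pi W}.\tag{12}
$$

Here $X=x_T-2$, and $Y$ is the pair-tunnelling amplitude. The flow conserves $X^2-Y^2$, and $Y$ tends to zero exactly when $X\ge Y$. The FFLO-BCS phase is therefore the region

$$
\boxed{(\cos\theta_1+\cos\theta_2)^2>4\Pi+\sqrt{2\Pi(\Sigma^2+4\Pi)}}\tag{13}
$$

and equality marks a BKT transition. Throughout this region $\eta_Q<2$ and $\eta_0<3$ (see Methods), so all three peaks are present. There is no FFLO phase without the central peak.

On the other side of the transition, tunnelling locks the relative phase of the bands. The FFLO term in Eq. (2) then has exponentially decaying correlations, and $\eta_0=1+O(U)$. This is the BCS phase. Since $\Sigma^2\ge4\Pi$, we always have $X\ge-Y$. The scale at which Eq. (11) diverges gives the gap to logarithmic accuracy:

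$$
E_{\rm gap}\sim t\exp\left[-\frac{\arccos(-X/Y)}{\sqrt{Y^2-X^2}}\right].\tag{14}
$$

At half filling and $h<2t$, the angles coincide and

$$
\tan^2\theta=\frac{\lambda^2(4t^2-h^2)}{h^2(t^2+\lambda^2)}.
$$

Condition (13) becomes $\tan^2\theta<1/2$, and the transition is at

$$
\lambda_c=\frac{ht}{\sqrt{8t^2-3h^2}} .\tag{15}
$$

For $\sqrt{8/3}\,t\le h<2t$ there is no transition, and the FFLO-BCS phase persists for every $\lambda$.

More generally, fix any $0<h<2t$ and any $\lambda>0$. As $\mu$ decreases to the bottom of the upper band, $\theta_2\to0$ while $\cos\theta_1>0$. The right side of Eq. (13) vanishes and the left side exceeds 1. An FFLO-BCS window thus always lies just above this band edge. This establishes (III).

The dominance of BCS pairing at strong SOC, found in ref. [1] at $U=-4t$, therefore does not extend to weak attraction. The conclusion of ref. [2] also needs correction: at $\lambda=t$ and half filling, both modes stay gapless for $\sqrt2\,t<h<2t$.

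For equal angles and velocities, Eq. (12) reduces to the couplings that Gangadharaiah, Sun and Starykh derived for a repulsive wire [6]. The value $\tan^2\theta=1/2$ is implicit in their work on reversing the sign of the interaction. The new content here is the boundary for unequal angles and velocities, and its validity in the presence of umklapp scattering.

Finally, consider half filling at any $U$ and $\lambda$ within the two-mode phase. The $\eta$-pairing symmetry fixes the total-density mode and decouples it from the relative mode. The matrix $K$ therefore keeps the form given by Eq. (18) below, with $\xi^2$ replaced by a single parameter $2\kappa$. Equation (3) then gives $\eta_Q=1+\kappa$, $\eta_0=1+1/\kappa$ and $x_T=2/\kappa$, so

$$
(\eta_0-1)(\eta_Q-1)=1 .\tag{16}
$$

Pair tunnelling becomes relevant exactly when $\eta_0=\eta_Q=2$. This is (IV).

## Discussion

The three-peak state of ref. [1] survives the thermodynamic limit, but its place in the phase diagram changes. It is the same two-mode liquid as the FFLO state, and it begins at $\lambda=0$. The central peak arises because SOC mixes intraband pairs into the measured operator. A change of phase requires pair tunnelling to become relevant, which weak SOC cannot achieve at any attraction.

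Counting peaks is consequently an unreliable way to locate transitions. Near $\lambda=0$ the central peak is too narrow to resolve, and near the BKT line the correlation length is exponentially large. Equations (9) and (16) provide tests that avoid this difficulty.

Two questions remain open. We have not located the transition when $U$ and $\lambda$ are both of order $t$, although Eq. (16) identifies it at half filling. We have also not computed $C_0/\lambda^2$ beyond weak attraction. An accidental zero of this coefficient at special parameters would modify Eq. (9) there.

## Methods

### Dressed-charge equations.

Let $a_m(x)=m/[\pi(m^2+x^2)]$, whose Fourier transform is $e^{-m|\omega|}$. Let $\chi_c$ and $\chi_s$ be the indicator functions of $[-B,B]$ and $[-A,A]$. Consider

$$
f_c=f_c^0+a_1*(\chi_sf_s),\qquad f_s=f_s^0+a_1*(\chi_cf_c)-a_2*(\chi_sf_s).\tag{17}
$$

Write $y$ and $z$ for the solutions with sources $f^0=(1,0)$ and $f^0=(0,1)$. The dressed-charge matrix is [10,11]

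$$
Z=\begin{pmatrix}y_c(B)&y_s(A)\\ z_c(B)&z_s(A)\end{pmatrix}.
$$

Here $B=4t\sin k_0/|U|$, where $k_0\in(0,\pi)$ is the charge Fermi point of the repulsive chain. Our density range corresponds to $0<B<\infty$ and $0<A\le\infty$, with $A=\infty$ exactly at $n=1$. We use the published limit [10,11]

$$
\lim_{A\to\infty}Z=\begin{pmatrix}\xi&0\\ \xi/2&1/\sqrt2\end{pmatrix},\qquad1<\xi<\sqrt2 .\tag{18}
$$

### Proof of Theorem 1.

At $A=\infty$, Eq. (18) gives

$$
D^TKD=\xi^2(D_c+D_s/2)^2+D_s^2/2,\qquad G_{cc}=\xi^{-2}+\tfrac12,\qquad G_{ss}=2,
$$

and all claims follow. Now let $A<\infty$.

Write Eq. (17) as $f=f^0+\mathcal K*(\chi f)$. The Fourier transform of $\delta-\mathcal K$ is a symmetric matrix with determinant 1 and trace between 2 and 3. Its eigenvalues are at least $1/3$, so the solution is unique and depends smoothly on $A$ and $B$.

Let $\rho_{ij}(x,x')$, with $i,j\in\{c,s\}$, be the resolvent. It solves Eq. (17) with source $f_i^0=\mathcal K_{ij}(x-x')$, and satisfies

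$$
\rho_{ij}(x,x')=\rho_{ji}(x',x)=\rho_{ij}(-x,-x').
$$

*Step 1: signs.* We use a rearrangement due to Lieb and Wu [12]. Set $u(x)=1/[4\cosh(\pi x/2)]$ and $w=u*a_1$. Both are positive and have integral $1/2$. Fourier transformation shows that

$$
(\delta+a_2)^{-1}=\delta-w,\qquad(\delta-w)*a_1=u,\qquad(\delta-w)*a_2=w .
$$

Add $a_2*f_s$ to both sides of the second equation in (17), apply $\delta-w$, and substitute the first equation. This gives

$$
\begin{aligned}
f_s&=(\delta-w)*f_s^0+u*(\chi_cf_c^0)+Mf_s,\\
Mf&=u*\big[\chi_c\,a_1*(\chi_sf)\big]+w*\big[(1-\chi_s)f\big].
\end{aligned}\tag{19}
$$

The kernel of $M$ is nonnegative and bounded by $w(x-x')$, so $\|M\|_\infty\le1/2$. By the Neumann series, $f_s$ inherits the sign of the inhomogeneous term. That term equals

- $u*\chi_c\in(0,\tfrac12)$ for $y$;
- $\tfrac12$ for $z$;
- $u(x-x')>0$ for $\rho_{sc}$;
- $-u*[(1-\chi_c)\,a_1(\cdot-x')]<0$ for $\rho_{ss}$.

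Using also the first equation in (17), we obtain

$$
0<y_s\le1,\quad\tfrac12\le z_s\le1,\quad y_c>1,\quad z_c>0,\quad\rho_{cc}>0,\quad\rho_{cs}>0,\quad\rho_{ss}<0 .\tag{20}
$$

*Step 2: dependence on the endpoints.* Put $b_c=B$ and $b_s=A$. For a constant source, $f$ is even; set $F_i=f_i(b_i)$. Differentiating Eq. (17), and integrating by parts for the second identity, gives

$$
\begin{aligned}
\partial_{b_j}f_i(x)&=\big[\rho_{ij}(x,b_j)+\rho_{ij}(x,-b_j)\big]F_j,\\
\partial_xf_i(x)&=\sum_l\big[\rho_{il}(x,-b_l)-\rho_{il}(x,b_l)\big]F_l .
\end{aligned}
$$

Define the symmetric matrices $r_{ij}=\rho_{ij}(b_i,-b_j)$ and $\tilde r_{ij}=\rho_{ij}(b_i,b_j)$. Then $\partial_{b_j}F=T_jF$, where

$$
(T_j)_{il}=(r_{ij}+\tilde r_{ij})\delta_{lj}+\delta_{ij}(r_{jl}-\tilde r_{jl}).
$$

The matrix $\tilde r$ cancels in the symmetric part:

$$
(T_j+T_j^T)_{il}=2r_{ij}\delta_{lj}+2\delta_{ij}r_{jl}.
$$

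Both rows of $Z$ obey this equation, so $\partial_{b_j}K=Z(T_j+T_j^T)Z^T$. Also $\partial_A\det Z=2r_{ss}\det Z$. Since $\det Z=1$ at $A=0$, we have $\det Z>0$. For fixed vectors $D$ and $N$ it follows that

$$
\partial_B(D^TKD)=4\left(r_{cc}F_c^2+r_{cs}F_cF_s\right),\qquad F=Z^TD,\tag{21}
$$

$$
\partial_A(N^TGN)=-4\left(r_{cs}\zeta_c\zeta_s+r_{ss}\zeta_s^2\right),\qquad\zeta=Z^{-1}N.\tag{22}
$$

*Step 3: part (a).* If $D\ne0$ has nonnegative entries, Eqs. (20) and (21) show that $D^TKD$ increases strictly with $B$. For a constant source $(\alpha,\beta)$, Eq. (17) implies

$$
f_s=\alpha+\beta-a_1*[(1-\chi_c)f_c].
$$

The functions are bounded uniformly in $B$. Hence, as $B\to\infty$ at fixed $A$, we have $f_s(A)\to\alpha+\beta$ and $f_c(B)\to\alpha$. Thus $K_{cc}\to2$ and $K_{ss}\to1$, which gives the upper bounds. The lower bound is $K_{cc}\ge y_c(B)^2>1$.

*Step 4: part (b).* For $N=(1,0)$ and $N=(0,1)$, the vector $\zeta$ is $(Z_{ss},-Z_{sc})/\det Z$ and $(-Z_{cs},Z_{cc})/\det Z$, respectively. In both cases $\zeta_c\zeta_s<0$. By Eqs. (20) and (22), $G_{cc}$ and $G_{ss}$ increase strictly with $A$.

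At $A=0$, $G_{cc}=1$. Comparison with the limit $A\to\infty$ gives $1<G_{cc}<\xi^{-2}+\frac12<\frac32$ and $G_{ss}<2$. Finally, $G_{ss}/G_{cc}=K_{cc}/K_{ss}>1$.

*Step 5: part (c).* By the strict monotonicity in Step 3, it suffices to prove the non-strict inequality at $B=0$. There $Z^TD=(d+z_c(0),\,z_s(A))$. From $\frac12\le z_s\le1$,

$$
z_c(0)\ge\frac12\int_{-A}^Aa_1=\frac{\arctan A}{\pi},\qquad z_s(A)\ge1-\int_0^{2A}a_2=1-\frac{\arctan A}{\pi}.
$$

The two components sum to at least $1+d$, so their squares sum to at least $(1+d)^2/2$. ∎

### Proof of Propositions 2 and 3.

Equation (4) and Theorem 1 give

$$
x\ge|N\cdot D|,\qquad N^TGN>\tfrac12N_c^2\ \ (N_c\neq0),\qquad D^TKD>\tfrac23D_c^2\ \ (D_c\ne0),\qquad D^TKD\ge\tfrac12D_s^2 .\tag{23}
$$

Below, $D$ is listed up to an overall sign, and $D_s$ is always an integer. Note that $0<Q<\pi$, $0<k_s<\pi$ and $0<\pi n\le\pi$.

*Proposition 2.* Here $N=j(2,1)$ with $j$ an integer, and $D_c\equiv j/2$ modulo 1. Thus $x=j^2x_T/4+D^TKD$.

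- If $|j|\ge2$, then $x\ge x_T>2$.
- If $|j|=1$, the first term exceeds $1/2$. By Eq. (23), $x>2$ when $|D_c|\ge\frac32$ or $|D_s|\ge2$. The vectors $(\frac12,0)$ and $(\frac12,-1)$ have momenta $-Q$ and $-\pi n$, which are nonzero. For $D=(\frac12,1)$, put $\beta=D^TKD$. Part (c) of Theorem 1 gives $\beta>9/8$, and Eq. (4) gives $x\ge\beta+1/\beta>2$.
- If $j=0$, then $x>8/3$ for $|D_c|\ge2$, and $x\ge4/G_{ss}\ge2$ for $|D_s|\ge2$. Equality requires $n=1$, and then $D=(1,-2)$ by Eq. (18). The vectors $(1,0)$, $(0,1)$ and $(1,-1)$ have nonzero momenta $-2Q$, $2k_\downarrow$ and $-2k_\uparrow$. The remaining vector $(1,1)$ has $x>2$ by part (c). ∎

*Proposition 3.* Here $N=(2j,j-1)$ and $D_c\equiv(j+1)/2$ modulo 1.

- If $|j|\ge2$, then $x>j^2/2\ge2$.
- If $j=\pm1$, the minimum is attained at $D=0$. It equals $x_\uparrow$ or $x_\downarrow$, and both exceed 1.
- If $j=0$, then $x=G_{ss}/4+D^TKD$. This exceeds $3/2$ when $|D_c|\ge\frac32$ or $|D_s|\ge2$. The vector $(\frac12,0)$ is the FFLO pair. The vector $(\frac12,-1)$ has nonzero momentum and $x\ge1$. The vector $(\frac12,1)$ has momentum $3k_\downarrow-k_\uparrow$ and $x>x_\uparrow/4+9/8>x_\uparrow$, where the last step uses $x_\uparrow<3/2$.

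These cases give (a), (b) and (c). ∎

### Weak-coupling flow.

The Bloch Hamiltonian is $-2t\cos k-h\sigma^z-2\lambda\sin k\,\sigma^y$. At a Fermi point put $e=-(\mu+2t\cos k)$, so that $e^2=h^2+4\lambda^2\sin^2k$. The spinor is $(\cos\frac\alpha2,\,i\sin\frac\alpha2)$, with $\cos\alpha=h/e$ and $\sin\alpha=2\lambda\sin k/e$.

The Fermi condition and the velocity can be written as

$$
(t\mu+2\tau^2\cos k)^2=W^2,\qquad v=-\frac{\sin\alpha}{\lambda}\,(t\mu+2\tau^2\cos k).
$$

The two roots, $t\mu+2\tau^2\cos k=\mp W$, have $e=(\pm tW-\lambda^2\mu)/\tau^2$. They are real Fermi points when $|e|>h$. Their right movers have $\alpha_1=\theta_1$ and $\alpha_2=\pi+\theta_2$, and their left movers have $-\alpha_a$. This proves Eq. (10).

Two modes with angles $\alpha$ and $\alpha'$ enter $\Delta$ with amplitude $i\sin\frac{\alpha-\alpha'}2$. This gives Eq. (2). The omitted terms are $R_1R_2$ and $L_1L_2$, with amplitudes of modulus $\cos\frac{\theta_1-\theta_2}2$.

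A marginal interaction contains each Fermi field at most once. Its momentum is therefore $j_1p_1+j_2p_2$, with $|j_a|\le2$ and $j_1+j_2$ even. Unless $j_1=j_2=0$, this vanishes modulo $2\pi$ only if $\sin p_a=0$ or $\cos p_1=\pm\cos p_2$. In the interior of the four-point region this requires $\mu=0$.

For $\mu\ne0$, omit the chiral terms, which only shift velocities at this order. The interaction $U\Delta^\dagger\Delta$ becomes

$$
\sum_ag_an_{aR}n_{aL}+g_x(n_{1R}n_{2L}+n_{2R}n_{1L})+g_t(L_1^\dagger R_1^\dagger R_2L_2+\text{H.c.}),
$$

with

$$
g_a=U\sin^2\theta_a,\qquad g_x=U\cos^2\frac{\theta_1+\theta_2}2,\qquad g_t=-U\Pi .
$$

The particle-particle and particle-hole bubbles give the known two-band equations [13,14]:

$$
\dot g_1=-\frac{g_t^2}{2\pi v_2},\qquad\dot g_2=-\frac{g_t^2}{2\pi v_1},\qquad\dot g_x=\frac{g_t^2}{\pi(v_1+v_2)},\qquad\dot g_t=-Xg_t,
$$

where the dot denotes $d/d\ell$ and

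$$
X=\frac{g_1}{2\pi v_1}+\frac{g_2}{2\pi v_2}-\frac{2g_x}{\pi(v_1+v_2)} .
$$

Setting

$$
Y=\frac{|g_t|}{2\pi}\left[\frac2{v_1v_2}+\frac8{(v_1+v_2)^2}\right]^{1/2}
$$

yields Eq. (11). Inserting Eq. (10) yields Eq. (12). For $|X|<Y$, the solution is $X(\ell)=\omega\cot[\omega\ell+\arccos(X/Y)]$ with $\omega^2=Y^2-X^2$. Its pole gives Eq. (14).

For $X>Y$, the flow ends at $X^*=\sqrt{X^2-Y^2}$. The intraband and FFLO dimensions there are

$$
x_a=1+\frac{g_a^*}{2\pi v_a},\qquad x_Q=1+\frac{g_x^*}{\pi(v_1+v_2)} .
$$

The $g_a$ start negative and decrease. Together with $X^*>0$, this forces $g_x^*<0$. Hence $\eta_0<2$ and $\eta_Q<2$ for $\mu\ne0$.

The intraband amplitudes in Eq. (2) start at $d_1=\sin\theta_1$ and $d_2=-\sin\theta_2$. They mix through the terms $-g_td_2/(2\pi v_2)$ in $\dot d_1$ and $-g_td_1/(2\pi v_1)$ in $\dot d_2$. Since $g_t>0$, each term has the sign of the amplitude that it corrects, so neither amplitude can vanish. The FFLO amplitude is also nonzero, because $X>0$ excludes $\theta_1+\theta_2=\pi$. This verifies $C_0>0$ and $C_Q>0$ at weak attraction.

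At $\mu=0$ we have $v_1=v_2=v$ and $g_1=g_2$. There is one further term, the umklapp $R_1^\dagger R_2^\dagger L_2L_1$, with $|g_u|=|U|$. Bosonization separates two sectors:

- The total-density sector has couplings $g_1+g_x=U$ and $g_u$. It lies on the separatrix $g_1+g_x=-|g_u|$ and flows to zero.
- The relative sector has couplings $g_1-g_x=\pi vX$ and $g_t$. It still obeys Eq. (11).

Condition (13) is therefore unchanged. The exponents are $\eta_0=2+X^*/2$ and $\eta_Q=2-X^*/2$, in agreement with Eq. (16) to first order in $U$.
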